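\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defin}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\bD}{\mathbb D}
\newcommand{\bT}{\mathbb T}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Collision in a compressible fluid with Navier slip]{Collision of a rigid body with the wall in a compressible fluid with Navier-slip boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
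We consider a smooth rigid body in a three-dimensional container filled with a viscous isentropic fluid, with Navier slip on the body and on the wall. Weak solutions are known to exist up to a first collision. We prove that collisions do occur, and at non-zero speed, when the adiabatic exponent satisfies $\gamma\ge3$. This holds for every finite energy weak solution issued from an open set of data, for a body of any mass, and without symmetry assumptions. If $\gamma>5$, a heavy body released at any distance follows its free flight up to the impact. If the bulk viscosity is positive, the solution can be continued with any restitution coefficient in $(0,1]$, so weak solutions are not unique after the impact. Our collision criterion is false for $\gamma<2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A rigid body moves in a container $\Omega\subset\R^3$, the rest of which is filled with a viscous isentropic fluid. In the configuration $q=(X,\mathbb O)\in\R^3\times SO(3)$, the body occupies $\cS(q)=X+\mathbb O\cS_0$ and the fluid occupies $\cF(q)=\Omega\setminus\overline{\cS(q)}$. Here $\Omega$ and $\cS_0$ are bounded domains with $C^\infty$ boundary. The body carries a bounded, a.e.\ positive density $\rho_\cS$, with mass $m$, centre of mass $X$ and inertia matrix $J$. Its velocity field is
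\[
u_\cS=V+\omega\times(x-X),\qquad V=\dot X,\qquad \dot{\mathbb O}\mathbb O^\top x=\omega\times x .
\]
We write $\cS(t)$, $\cF(t)$ for $\cS(q(t))$, $\cF(q(t))$, and $\nu$ for the outer unit normal of $\cF(t)$. The fluid density $\rho$, the fluid velocity $u$ and the configuration $q$ solve
\begin{align}
&\partial_t\rho+\dv(\rho u)=0,\qquad
\partial_t(\rho u)+\dv(\rho u\otimes u)-\dv\bT(u)+\nabla p=\rho g_\cF\quad\text{in }\cF(t),\label{NS}\\
&m\dot V=-\int_{\partial\cS(t)}(\bT(u)-p\mathbb I)\nu+\int_{\cS(t)}\rho_\cS g_\cS,\\
&\frac{d}{dt}(J\omega)=-\int_{\partial\cS(t)}(x-X)\times(\bT(u)-p\mathbb I)\nu+\int_{\cS(t)}(x-X)\times\rho_\cS g_\cS,
\end{align}
with the Navier-slip conditions
\begin{align}
(u-u_\cS)\cdot\nu&=0,&(\bT(u)\nu)\times\nu&=-\alpha(u-u_\cS)\times\nu&&\text{on }\partial\cS(t),\\
u\cdot\nu&=0,&(\bT(u)\nu)\times\nu&=-\alpha u\times\nu&&\text{on }\partial\Omega.\label{wall}
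\end{align}
The forces $g_\cF,g_\cS$ belong to $L^\infty((0,\infty)\times\Omega)$. The pressure is $p=a\rho^\gamma$ and the viscous stress is $\bT(u)=2\mu\bD(u)+\lambda\dv u\,\mathbb I$, where $\bD(u)$ is the symmetric gradient and
\[
a>0,\qquad\gamma>1,\qquad\alpha>0,\qquad\mu>0,\qquad3\lambda+2\mu\ge0 .
\]
We prescribe $\rho$, $\rho u$, $q$, $V$ and $\omega$ at $t=0$. The question studied here is whether the body can reach $\partial\Omega$ in finite time.

\subsection{Weak formulation}
The energies of the fluid and of the body, and the dissipation rate, are
\begin{gather*}
E_\cF=\int_{\cF(t)}\Big(\frac12\rho|u|^2+\frac{p}{\gamma-1}\Big),\qquad E_\cS=\frac m2|V|^2+\frac12J\omega\cdot\omega,\\
\cD=\int_{\cF(t)}\bT(u):\bD(u)+\alpha\int_{\partial\Omega}|u|^2+\alpha\int_{\partial\cS(t)}|u-u_\cS|^2 .
\end{gather*}
Let $\mathcal R$ be the space of rigid velocity fields. The momentum of the body is the linear form
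\[
\langle\Pi(t),\zeta\rangle=\int_{\cS(t)}\rho_\cS u_\cS\cdot\zeta,\qquad\zeta\in\mathcal R .
\]
A \emph{test pair} $(\phi,\phi_\cS)$ consists of a Lipschitz field $\phi(t,x)$ and a Lipschitz map $t\mapsto\phi_\cS(t)\in\mathcal R$ such that $\phi\cdot\nu=0$ on $\partial\Omega$ and $(\phi-\phi_\cS)\cdot\nu=0$ on $\partial\cS(t)$.

\begin{defin}\label{def}
Let the initial energy be finite. A triplet $(q,\rho,u)$ is a weak solution of \eqref{NS}--\eqref{wall} on $[0,T)$ if:
\begin{itemize}
\item $q$ is locally Lipschitz, takes its initial value, and $\cS(t)\Subset\Omega$ for $t\in[0,T)$.
\item $\rho\ge0$ vanishes outside $\cF(t)$, $u\in L^2_{loc}([0,T);H^1(\Omega))$, $u\cdot\nu=0$ on $\partial\Omega$ and $(u-u_\cS)\cdot\nu=0$ on $\partial\cS(t)$. Only the restriction of $u$ to $\cF(t)$ matters.
\item $\rho$ is weakly continuous in time with values in $L^\gamma$, takes its initial value, and satisfies the continuity equation in the sense of distributions in $(0,T)\times\R^3$.
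\item For every test pair and for a.e.\ $t'<t''$, as well as for $t'=0$,
\begin{multline}\label{mom}
\Big[\int_{\cF}\rho u\cdot\phi+\langle\Pi,\phi_\cS\rangle\Big]_{t'}^{t''}
=\int_{t'}^{t''}\!\!\int_{\cF}\Big(\rho u\cdot\partial_t\phi+\big(\rho u\otimes u+p\mathbb I-\bT(u)\big):\nabla\phi+\rho g_\cF\cdot\phi\Big)\\
+\int_{t'}^{t''}\!\!\int_{\cS}\rho_\cS(u_\cS\cdot\partial_t\phi_\cS+g_\cS\cdot\phi_\cS)
-\alpha\int_{t'}^{t''}\Big(\int_{\partial\Omega}u\cdot\phi+\int_{\partial\cS}(u-u_\cS)\cdot(\phi-\phi_\cS)\Big).
\end{multline}
\item For a.e.\ $t$,
\begin{equation}\label{energy}
(E_\cF+E_\cS)(t)+\int_0^t\cD\le(E_\cF+E_\cS)(0)+\int_0^t\Big(\int_\cF\rho g_\cF\cdot u+\int_\cS\rho_\cS g_\cS\cdot u_\cS\Big).
\end{equation}
\end{itemize}
A weak solution on $[0,T_*)$ is \emph{maximal} if $T_*=\infty$ or $\operatorname{dist}(\cS(t),\partial\Omega)\to0$ as $t\to T_*$.
\end{defin}

By Gronwall's lemma, $E_\cF$, $V$, $\omega$ and $\int_0^t\cD$ are bounded on bounded time intervals. For $\gamma\ge2$ the renormalized continuity equation follows from \cite{DL}. We use the following result of Ne\v casov\'a, Ramaswamy, Roy and Schl\"omerkemper.

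\begin{theorem}[\cite{NRRS}]\label{exist}
Let $\gamma>3/2$. For all data of finite energy with $\cS(0)\Subset\Omega$, there are $T>0$ and a weak solution on $[0,T)$.
\end{theorem}

For $\gamma\ge3$, every weak solution then extends to a maximal one; see Lemma~\ref{terminal}.

\begin{remark}
In \cite{NRRS}, as in \cite{GH14}, test functions are written as $C^\infty$ in time. They have to be tangent to an interface which is only Lipschitz in time, so we read this smoothness, near the body, in the frame of the body. This is the frame in which they are approximated in \cite[Proposition~5.1]{NRRS}. Mollifying normal and tangential components separately then gives all the test pairs above. Theorem~\ref{exist} is understood in this sense. Our collision theorems are a priori statements about solutions in the sense of Definition~\ref{def}; existence is used only to produce such solutions and in Theorem~\ref{rebound}.
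\end{remark}

\subsection{Discussion and main results}
In an \emph{incompressible} viscous fluid with the no-slip condition, a ball does not reach a flat wall in finite time \cite{Hes,Hil,HT09}. More generally, smooth bodies can only meet with zero relative velocity \cite{St04}. Contact becomes possible if the body is rough \cite{GH10} or if the fluid slips. For Navier slip, weak solutions were constructed in \cite{GH14,CN}, and contact of a vertically falling ball or disc was proved in \cite{GHW,Wang}. We refer to \cite{HT21} for the Tresca condition and to \cite{TW} for an elastic plate. Impacts at non-zero speed are known for potential flows \cite{HM}. Non-uniqueness after a contact was obtained in \cite{St05} with a singular force.

For a \emph{compressible} fluid, weak solutions were constructed in \cite{DE,F03} under the no-slip condition and in \cite{NRRS} under Navier slip. The collision result closest to ours is due to Jin, Ne\v casov\'a, Oschmann and Roy \cite{JNOR}. It concerns the no-slip condition, $\gamma>3$, and a heavy rough body with a tip $x_3=|x'|^{1+\vartheta}$, where $\vartheta<\min\{\frac13,\frac{3(\gamma-3)}{4\gamma+3}\}$. The motion is assumed to be a vertical translation. Other rheologies are treated in \cite{NO,Osch}, and a formal lubrication theory is given in \cite{BCC}. Navier slip was introduced in the compressible model so that collisions would be possible. To our knowledge, it has not been shown that a smooth body can actually collide in this model.

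The works \cite{GHW,JNOR} test the momentum equation with a solenoidal extension of the velocity of the body. For a smooth body, the gradient of any such field is unbounded as the gap closes, and the convective term cannot be estimated when the density is only in $L^\gamma$. We proceed differently.
\begin{itemize}
\item We use a non-solenoidal extension. The force on the body is then bounded by the integral of $p+\rho|u|^2$ divided by the local thickness of the gap. The energy does not control this integral.
\item The pressure and the tangential kinetic energy are controlled by a second test function, which is expansive along the gap and tangent to both walls. It is admissible only because of the slip. It expresses that compressed fluid leaves the gap faster than the body closes it. Convex multipliers of this kind go back to Morawetz \cite{Mor}, and related ones give weighted pressure estimates for steady flows \cite{FGS}.
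\item The multiplier does not control fluid bouncing between the two walls. We bound the normal kinetic energy by the dissipation, through a Korn inequality on cells whose size is the local thickness of the gap. This is where $\gamma\ge3$ is needed.
\end{itemize}

Let $d$ be the signed distance to $\partial\Omega$, positive in $\Omega$. The \emph{gap} is $h(q)=\min_{\overline{\cS(q)}}d$, and we write $h(t)=h(q(t))$. We call $q_*$ a \emph{non-degenerate contact} if $\cS(q_*)\subset\Omega$, the two boundaries meet at a single point $x_*$, and the difference of their local graphs over the common tangent plane has a definite Hessian at $x_*$. An example is a ball or an ellipsoid touching only a flat part of the wall. For $q$ near $q_*$, the minimum defining $h$ is non-degenerate and is attained at a single point $x(q)$. Hence $h$ is smooth near $q_*$, and
\[
\dot h=u_\cS(x(q))\cdot n(q),\qquad n(q):=\nabla d(x(q)).
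\]
Throughout the paper $\kappa=1/500$; we have not tried to optimize this number.

\begin{theorem}\label{main}
Let $\gamma\ge3$, let $q_*$ be a non-degenerate contact and let $E>0$. There are a neighbourhood $\cN$ of $q_*$ and a constant $C$ with the following property. Consider any maximal weak solution with
\[
(E_\cF+E_\cS)(0)\le E,\qquad q(0)\in\cN,\qquad v:=-\dot h(0)\ge h(0)^\kappa .
\]
Then $T_*\le2h(0)/v$, the motion $q$ belongs to $C^1([0,T_*])$, and
\[
h(T_*)=0,\qquad\dot h(T_*)\le-\frac v2,\qquad\sup_{t\le T_*}\big(|V(t)-V(0)|+|\omega(t)-\omega(0)|\big)\le Ch(0)^{2\kappa}.
\]
\end{theorem}

Thus a body of any mass that approaches the wall at any given speed hits it, provided the initial gap is small. The fluid data are arbitrary within the energy bound; they may be smooth, with constant density. The next theorem removes the restriction on the initial gap. Its range $\gamma>5$ includes the Tait law for water, for which $\gamma\approx7$ and the additive constant in the pressure plays no role.

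\begin{theorem}\label{heavy}
Let $\gamma>5$, let $g_\cS=g$ be a constant vector and let $\omega(0)=0$. Let $\bar q(t)$ be the translation starting from $q(0)$ with velocity $\bar V(t)=V(0)+tg$. Assume that $\cS(\bar q(t))\Subset\Omega$ for $0\le t<\bar T$, that $q_*=\bar q(\bar T)$ is a non-degenerate contact, and that $v:=-\bar V(\bar T)\cdot n(q_*)>0$. Multiply the density of the body by $\Lambda$.

For every $E>0$ there are $\Lambda_0$ and $C$ such that, if $\Lambda\ge\Lambda_0$, every maximal weak solution with $E_\cF(0)\le E$ has $T_*<\infty$, $q\in C^1([0,T_*])$, $h(T_*)=0$, and
\[
|T_*-\bar T|+|\dot h(T_*)+v|+\sup_{t\le T_*}\big(|V-\bar V|+|\omega|\big)\le C\Lambda^{-1/2},\qquad
\operatorname*{ess\,sup}_{t<T_*}E_\cF+\int_0^{T_*}\cD\le C .
\]
\end{theorem}

After such an impact, the velocity of the body has to jump. The equations do not determine the jump. We say that a weak solution on $[0,T)$ \emph{passes through a contact} at $T_*<T$ if Definition~\ref{def} holds with two changes: $h(T_*)=0$, and the $H^1$ bound on $u$ is required only on compact subsets of $[0,T)\setminus\{T_*\}$. The identity \eqref{mom} and the inequality \eqref{energy} are required on the whole interval.

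\begin{theorem}\label{rebound}
Let $\gamma\ge3$ and $3\lambda+2\mu>0$. Let a weak solution on $[0,T_*)$ satisfy $q\in C^1([0,T_*])$ and end at a non-degenerate contact with $\dot h(T_*)=-v<0$. For every $e\in(0,1]$, it extends to a weak solution on some $[0,T)$, $T>T_*$, which passes through this contact and satisfies
\[
\lim_{t\downarrow T_*}\dot h(t)=ev .
\]
In particular, all data covered by Theorem~\ref{main} or Theorem~\ref{heavy} admit a continuum of weak solutions passing through a contact.
\end{theorem}

A lower bound on $\gamma$ cannot be avoided in Theorem~\ref{main}.

\begin{proposition}\label{cushion}
Let $1<\gamma<2$, let $q_*$ be a non-degenerate contact, and fix any $V(0)$, $\omega(0)$. There is $\eps>0$ with the following property. If $h_0$ is small and $q(0)$ is the translate of $q_*$ by $h_0n(q_*)$, there are fluid data with $E_\cF(0)=1$ for which no weak solution reaches the wall before the time $h_0^{1-\eps}$.
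\end{proposition}

We do not decide whether Theorem~\ref{main} holds for $2\le\gamma<3$. We also do not treat degenerate contacts, or approaches slower than $h^\kappa$.

In Section~\ref{S2} we state the estimates on the impulse given by the fluid to the body. Section~\ref{S3} contains the geometric facts and the analysis away from the wall. The estimates near a contact are proved in Section~\ref{S4}, and the main results in Section~\ref{S5}.

\section{Estimates near a contact}\label{S2}

In Sections~\ref{S2}--\ref{S4} we assume $\gamma\ge3$. We consider a weak solution on a time interval $I=[t_0,t_1]$ of length $\tau\le1$, and numbers $K$ and $Y\ge1$ such that
\begin{equation}\label{H1}
|V|+|\omega|\le K\quad\text{and}\quad E_\cF\le Y\quad\text{a.e.\ in }I,\qquad\int_I\cD\le Y .
\end{equation}
The constants $c,C$ in these three sections may depend on $K$, on the geometry, on the parameters of the fluid and on $\|g_\cF\|_\infty$. They do not depend on $Y$, on the gap, on $\rho_\cS$ or on $g_\cS$.

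For $\zeta\in\mathcal R$ let $\|\zeta\|=\sup_\Omega|\zeta|$. We measure the impulse of the fluid on the body by
\[
\cI(\zeta)=\sup_{t_0\le t'\le t''\le t_1}\Big|\langle\Pi(t'')-\Pi(t'),\zeta\rangle-\int_{t'}^{t''}\!\!\int_{\cS}\rho_\cS g_\cS\cdot\zeta\Big| .
\]

\begin{proposition}\label{far}
The momentum $\Pi$ has a continuous representative on $[0,T)$, which takes the initial value. In particular $q$ is $C^1$. If \eqref{H1} holds and $0<\ell\le\min\{1,\min_Ih\}$, then
\begin{equation}\label{rough}
\cI(\zeta)\le C\|\zeta\|\Big(Y^{2/3}\ell^{1/3}+\ell^{-1}\big(\tau Y+(\tau Y)^{1/2}\big)\Big).
\end{equation}
\end{proposition}

Now fix a non-degenerate contact $q_*$ and a sufficiently small neighbourhood $\cN_0$ of it. Put $\delta=h(t_0)$ and assume that
\begin{equation}\label{H2}
q(t)\in\cN_0\quad\text{and}\quad\frac\delta2\le h(t)\le2\delta\quad\text{on }I,\qquad\tau\le\delta^{1-2\kappa},\qquad\delta\le\delta_* ,
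\end{equation}
where $\delta_*$ is a small constant. Note that $\tau\le\delta^{14/15}$.

We use Cartesian coordinates $x=(x',x_3)$ which are \emph{fixed during $I$}. The origin is the point of $\partial\Omega$ closest to $\cS(t_0)$, and $e_3=n(q(t_0))$. In a cylinder of fixed size around the origin, the fluid occupies the region $f_0(x')<x_3<f_1(t,x')$. We set
\[
H=f_1-f_0,\qquad s=(\delta+|x'|^2)^{1/2},\qquad R=\delta^{2/5},\qquad G_L=G_L(t)=\{|x'|<L,\ f_0<x_3<f_1\},
\]
and write $u=(u',u_3)$. The following three propositions hold under \eqref{H1} and \eqref{H2}.

\begin{proposition}\label{tang}
We have
\[
\int_I\int_{G_R}\frac{p+\rho|u'|^2}{s^2}\le CY\delta^{1/30}.
\]
\end{proposition}

\begin{proposition}\label{norm}
If $\sqrt\delta\le L\le R/2$ and $3\le\beta\le\gamma$, then for a.e.\ $t\in I$
\[
\int_{G_L}\frac{\rho u_3^2}{s^2}\le C\|\rho\|_{L^\beta(G_{2L})}L^{2-6/\beta}\big(\cD+|\log\delta|\big).
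\]
\end{proposition}

\begin{proposition}\label{imp}
For $\zeta\in\mathcal R$ and $0<\eps\le1/10$,
\begin{align}
\cI(\zeta)&\le C\|\zeta\|Y^{5/4}\delta^{2\kappa},\label{Ia}\\
\cI(\zeta)&\le C\|\zeta\|Y\Big(\delta^{1/30}+\tau\delta^{\eps-1}+Y^{1/\gamma}\delta^{(1-\eps)(1-3/\gamma)}\Big).\label{Ib}
\end{align}
If $\zeta$ is a constant vector, then also
\begin{equation}\label{Ic}
\cI(\zeta)\le\frac{2\tau Y\,|\zeta\cdot n(q(t_0))|}{\min_Ih}+C|\zeta|Y\delta^{2\kappa}.
\end{equation}
\end{proposition}

Estimate \eqref{Ia} is summable over dyadic values of $\delta$, and this gives Theorem~\ref{main}. Estimates \eqref{Ib} and \eqref{Ic} serve for Theorem~\ref{heavy}, where $Y$ is not known to be bounded in advance.

\section{Geometry of the gap and the motion of the body}\label{S3}

We use two elementary bounds repeatedly. First, since $\|\rho\|_{L^3}\le CY^{1/3}$, H\"older's inequality gives, for measurable $A\subset\cF(t)$,
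\begin{equation}\label{small}
\int_A(\rho+\rho|u|)\le CY^{2/3}|A|^{1/3}.
\end{equation}
Second, if $\bD^0$ denotes the trace-free part of $\bD$, then $\bT(u):\bD(u)=2\mu|\bD^0u|^2+(\lambda+\frac23\mu)(\dv u)^2$. Hence
\begin{equation}\label{visc}
|\bT(u)|^2+|\bD^0u|^2\le C\,\bT(u):\bD(u).
\end{equation}
Let $d_\cS(t,x)=\operatorname{dist}(x,\cS(t))$.

\begin{lemma}\label{geom}
Assume \eqref{H1} and \eqref{H2}. The second derivatives of $f_0,f_1$ in $x'$, as well as $\partial_tf_1$ and $\partial_t\nabla f_1$, are bounded by $C$, and
\begin{equation}\label{geo1}
cs^2\le H\le Cs^2,\qquad|\nabla f_0|+|\nabla f_1|\le Cs,\qquad x'\cdot\nabla H\ge-C\delta^{3/2}.
\end{equation}
Moreover $|G_L|\le CL^4$ for $\sqrt\delta\le L\le2R$, and
\begin{equation}\label{geo2}
d+d_\cS\ge cs^2\quad\text{in }G_R,\qquad d+d_\cS\ge cR^2\quad\text{in }\cF(t)\setminus G_R .
\end{equation}
\end{lemma}

\begin{proof}
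The function $f_1$ depends smoothly on $(q,x')$, which gives the bounds on the derivatives. By non-degeneracy, $D^2H\ge c\mathbb I$ if $\cN_0$ and the cylinder are small. The choice of coordinates gives $\nabla f_0(0)=\nabla f_1(t_0,0)=0$, so $|\nabla f_1(t,0)|\le C\tau\le C\delta^{3/4}$. This proves the second estimate in \eqref{geo1}. It also gives $x'\cdot\nabla H\ge c|x'|^2-C\delta^{3/4}|x'|$, hence the third.

The graphs are uniformly Lipschitz, so $h(t)\le\min H(t,\cdot)\le Ch(t)$. By uniform convexity, $H(t,0)\le\min H(t,\cdot)+C\delta^{3/2}$. Thus $\delta/2\le H(t,0)\le C\delta$, and Taylor's formula gives the first estimate in \eqref{geo1} and the volume bound.

In the cylinder of half size we have $d\ge c(x_3-f_0)$ and $d_\cS\ge c(f_1-x_3)$, so $d+d_\cS\ge cH$. Outside it, $d+d_\cS\ge c$ because $x_*$ is the only contact point. This proves \eqref{geo2}.
\end{proof}

To extend rigid fields to the fluid, we take $0<\ell\le1$ and put
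\[
w=\min\{\ell,d+d_\cS\},\qquad\theta=\Big(1-\frac{d_\cS}{w}\Big)_+ .
\]
Then $\theta$ is Lipschitz, equals $1$ on the body and vanishes on $\partial\Omega$. Its support meets the fluid in a set of volume at most $C\ell$. Where $d+d_\cS<\ell$ we have $\theta=d/(d+d_\cS)$, and elsewhere $\theta=(1-d_\cS/\ell)_+$. Therefore
\begin{equation}\label{theta}
|\nabla\theta|\le\frac1w,\qquad|\partial_t\theta|\le\frac Cw,\qquad w\ge\min\{\ell,h(t)\}.
\end{equation}
For a fixed $\zeta\in\mathcal R$, we use the test pair $(\theta\zeta,\zeta)$ in \eqref{mom}. The friction terms vanish, and $\nabla\zeta$ is antisymmetric. For a.e.\ $t'<t''$ we get
\begin{multline}\label{force}
\big[\langle\Pi,\zeta\rangle\big]_{t'}^{t''}-\int_{t'}^{t''}\!\!\int_\cS\rho_\cS g_\cS\cdot\zeta
=-\Big[\int_\cF\theta\rho u\cdot\zeta\Big]_{t'}^{t''}\\
+\int_{t'}^{t''}\!\!\int_\cF\Big(\rho(u\cdot\zeta)(\partial_t\theta+u\cdot\nabla\theta)+\big(p\zeta-\bT(u)\zeta\big)\cdot\nabla\theta+\theta\rho g_\cF\cdot\zeta\Big).
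\end{multline}

\begin{proof}[Proof of Proposition~\ref{far}]
Here $w=\ell$. By \eqref{small}, \eqref{visc} and \eqref{theta}, the right-hand side of \eqref{force} is bounded by that of \eqref{rough}. This also holds for $t'=0$ if $E_\cF(0)\le Y$. Letting first $\tau$ and then $\ell$ tend to zero, we see that $\Pi$ agrees a.e.\ with a continuous function taking the initial value. The estimate then extends to all $t',t''$. Finally, $(V,\omega)$ is a smooth function of $(q,\Pi)$.
\end{proof}

\begin{lemma}\label{terminal}
Let a weak solution be defined on $[0,T)$, with $T<\infty$. Assume that $(V,\omega)$ has a limit at $T$; this is always the case if $h(T)>0$. Then $\rho(t)$ and $\rho u(t)$ have weak limits as $t\to T$, in $L^\gamma$ and $L^{2\gamma/(\gamma+1)}$ respectively. These limits are data of finite energy in $\cF(T)$, and \eqref{energy} holds for them at $t=T$. Consequently, every weak solution extends to a maximal one.
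\end{lemma}

\begin{proof}
If $h(T)>0$, the limit of $(V,\omega)$ exists by \eqref{rough}. The energy bounds $\rho$ and $\rho u$ in the stated spaces. Testing the equations with functions in $C_c^\infty(\cF(T))$ shows that the weak limits exist, the second one along times outside a null set. The fluid energy is a convex, weakly lower semicontinuous function of $(\rho,\rho u)$, which gives \eqref{energy} at $T$.

If $h(T)>0$, we restart from these limits by Theorem~\ref{exist}. Adding the identities and the inequalities on the two intervals gives a weak solution on a longer interval. The $H^1$ bound up to $T$ follows from Korn's inequality and the boundary terms in $\cD$. Zorn's lemma gives a maximal solution.
\end{proof}

\section{Proofs of the estimates near a contact}\label{S4}

\subsection{The pressure and the tangential kinetic energy}

\begin{proof}[Proof of Proposition~\ref{tang}]
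\underline{Step 1: The multiplier.} Let $\psi$ be a radial function of $r=|x'|$ with
\[
\psi'(r)=\delta^{-1/2}\arctan(\delta^{-1/2}r).
\]
The eigenvalues of $D^2\psi$ are $\psi''=s^{-2}$ and $\psi'/r$, which lies between $s^{-2}$ and $\delta^{-1}$. Thus
\[
D^2\psi\ge s^{-2}\mathbb I,\qquad|\nabla\psi|\le C\delta^{-1/2},\qquad|D^2\psi|\le C\delta^{-1/2}s^{-1}.
\]
Let $\chi(x')\in[0,1]$ be a smooth cut-off with $\chi=1$ for $r\le R$, $\chi=0$ for $r\ge2R$, and $|\nabla\chi|\le C/R$. In $G_{2R}$ we define
\[
B=\chi\nabla\psi,\qquad\sigma=\frac{x_3-f_0}{H},\qquad N=\nabla f_0+\sigma\nabla H,\qquad U=(B,\ B\cdot N),
\]
and we put $U=0$ in the rest of the fluid. We have $N=\nabla f_0$ on the wall and $N=\nabla f_1$ on the body, so $U$ is tangent to both. Hence $(U,0)$ is a test pair.

Denote by $\nabla'$ the gradient in $x'$. Since $\nabla'\sigma=-N/H$ and $\partial_t\sigma=-\sigma\partial_tH/H$, Lemma~\ref{geom} gives
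\[
|N|\le Cs,\qquad|\nabla'N|\le C,\qquad\partial_3N=\frac{\nabla H}{H},\qquad|\partial_tN|\le\frac Cs .
\]
Also $|\nabla B|\le C\delta^{-1/2}s^{-1}$. It follows that
\begin{equation}\label{Ub}
|U|+|\nabla'U_3|\le C\delta^{-1/2},\qquad|\nabla U|+|\partial_tU|\le C\delta^{-1/2}s^{-1}.
\end{equation}
By the last estimate in \eqref{geo1},
\[
\partial_3U_3=\chi\,\frac{\psi'(r)}{r}\,\frac{x'\cdot\nabla H}{H}\ge-C\delta^{-1/2}.
\]
Finally, $B$ does not depend on $x_3$, and $|\nabla B-\chi D^2\psi|\le C\delta^{-1/2}R^{-1}$. Therefore
\begin{equation}\label{pos}
(\rho u\otimes u+p\mathbb I):\nabla U\ge\chi\,\frac{\rho|u'|^2+2p}{s^2}-C\delta^{-1/2}R^{-1}(\rho|u|^2+p).
\end{equation}

\underline{Step 2: The remaining terms.} We insert $(U,0)$ in \eqref{mom}, for a.e.\ $t'<t''$ in $I$. The integral of the error term in \eqref{pos} is at most
\[
CY\tau\delta^{-1/2}R^{-1}\le CY\delta^{14/15-1/2-2/5}=CY\delta^{1/30}.
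\]
By \eqref{small} and $|G_{2R}|\le CR^4$, the terms at the times $t'$, $t''$ and the term containing $g_\cF$ are at most
\[
CY\delta^{-1/2}R^{4/3}=CY\delta^{1/30}.
\]
In the same way, the term containing $\partial_tU$ is at most $CY\tau\delta^{-1}R^{4/3}\le CY\delta^{7/15}$. By \eqref{Ub} and $H\le Cs^2$,
\[
\|\nabla U\|_{L^2(\cF)}+\|U\|_{L^2(\partial\cF)}\le C\delta^{-1/2}R .
\]
So the viscous and friction terms are at most $C(\tau Y)^{1/2}\delta^{-1/2}R\le CY\delta^{11/30}$. Letting $t'\downarrow t_0$ and $t''\uparrow t_1$ concludes the proof.
\end{proof}

\subsection{The normal kinetic energy}

We use Korn's inequality for the trace-free symmetric gradient \cite{Resh,Dain}. Let $Z=\{|z'|<1,\ 0<z_3<1\}$, and let $\mathcal K$ be the ten-dimensional space of fields
\[
k(z)=b+Wz+b_0z+2(c\cdot z)z-|z|^2c,\qquad b,c\in\R^3,\quad b_0\in\R,\quad W^\top=-W .
\]
This is the kernel of $\bD^0$, and $\|\tilde u\|_{H^1(Z)}\le C\|\bD^0\tilde u\|_{L^2(Z)}$ for every $\tilde u$ orthogonal to $\mathcal K$ in $L^2(Z)$.

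\begin{lemma}\label{korn}
Let $\Phi:\overline Z\to\R^3$ be sufficiently close to the identity in $C^1$. Let $Q=\Phi(Z)$, and let $\Gamma$ be the image of the two flat faces of $Z$. Then, with $C$ independent of $\Phi$,
\[
\|u_3\|_{L^6(Q)}\le C\big(\|\bD^0u\|_{L^2(Q)}+\|u_3\|_{L^2(\Gamma)}\big),\qquad u\in H^1(Q;\R^3).
\]
\end{lemma}

\begin{proof}
The map sending $k\in\mathcal K$ to the orthogonal projection of $k\circ\Phi$ on $\mathcal K$ is close to the identity. So there is $k\in\mathcal K$ such that $\tilde u=(u-k)\circ\Phi$ is orthogonal to $\mathcal K$. We have
\[
|\bD^0\tilde u-(\bD^0u)\circ\Phi|\le C|\nabla\Phi-\mathbb I||\nabla\tilde u| .
\]
Korn's inequality on $Z$ and absorption give $\|u-k\|_{H^1(Q)}\le C\|\bD^0u\|_{L^2(Q)}$.

The component $k_3$ lies in the span of $1$, $z_1$, $z_2$, $z_3$, $z_1z_3$, $z_2z_3$ and $z_3^2-|z'|^2$. A polynomial in this span which vanishes on both flat faces of $Z$ is zero. By finite dimension and continuity, $\|k_3\|_{L^6(Q)}\le C\|k_3\|_{L^2(\Gamma)}$ uniformly for $\Phi$ near the identity. The Sobolev and trace inequalities for $u-k$ finish the proof.
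\end{proof}

\begin{proof}[Proof of Proposition~\ref{norm}]
Fix $t$. For $y\in\R^2$ with $|y|<3L/2$, put $\eta=H(t,y)\le CL^2$ and consider the cell
\[
Q_y=\{|x'-y|<\eta,\ f_0<x_3<f_1\}\subset G_{2L}.
\]
On this cell, $s^2$ is comparable to $\eta$, and the slopes of $f_0,f_1$ are at most $C\sqrt\eta$. After a translation and a dilation by $1/\eta$, the cell is the image of $Z$ by a map which is $C\sqrt\eta$-close to the identity in $C^1$. Let $\Gamma_y$ be the union of its top and bottom. Lemma~\ref{korn} gives
\[
\|u_3\|^2_{L^6(Q_y)}\le C\Big(\|\bD^0u\|^2_{L^2(Q_y)}+\eta^{-1}\|u_3\|^2_{L^2(\Gamma_y)}\Big).
\]
On the bottom, $u_3=u'\cdot\nabla f_0$, so $u_3^2\le C\eta|u|^2$. On the top, $u_3=u_{\cS,3}+(u-u_\cS)'\cdot\nabla f_1$, so $u_3^2\le C+C\eta|u-u_\cS|^2$. Let $\cD_y$ be the part of the integrals defining $\cD$ that is taken over $Q_y$ and $\Gamma_y$. By \eqref{visc},
\[
\|u_3\|^2_{L^6(Q_y)}\le C(\cD_y+\eta).
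\]
Since $|Q_y|\le C\eta^3$ and $\beta\ge3$, H\"older's inequality yields
\[
\int_{Q_y}\frac{\rho u_3^2}{s^2}\le\frac C\eta\,\|\rho\|_{L^\beta(Q_y)}\,\eta^{2-3/\beta}\,\|u_3\|^2_{L^6(Q_y)}
\le C\|\rho\|_{L^\beta(G_{2L})}L^{2-6/\beta}(\cD_y+\eta).
\]
We integrate this over $|y|<3L/2$ against the measure $dy/H(t,y)^2$. For a given $x'$, the set of those $y$ with $|x'-y|<H(t,y)$ has measure at most $C$, and at least $c$ if $|x'|<L$. Indeed, $H(t,y)$ is comparable to $H(t,x')$ on this set. Since $\int dy/H(t,y)\le C|\log\delta|$, the proposition follows.
\end{proof}

\subsection{The impulse}

\begin{proof}[Proof of Proposition~\ref{imp}]
By homogeneity we assume $\|\zeta\|=1$.

\underline{Step 1: Reduction to the convective term.} We use \eqref{force} with $\ell=R^2=\delta^{4/5}$. By \eqref{geo2} and \eqref{theta},
\[
w\ge h(t),\qquad w\ge cs^2\ \text{ in }G_R,\qquad w\ge c\ell\ \text{ in }\cF(t)\setminus G_R .
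\]
The terms in \eqref{force} are estimated as follows.
\begin{itemize}
\item By \eqref{small}, the terms at $t'$, $t''$ and the term with $g_\cF$ are at most $CY\ell^{1/3}=CY\delta^{4/15}$.
\item We have $\|\nabla\theta\|_{L^2(\cF)}^2\le C(R^4\delta^{-2}+\ell^{-1})\le C\delta^{-4/5}$. So the viscous term is at most $C(\tau Y)^{1/2}\delta^{-2/5}\le CY\delta^{1/15}$.
\item Outside $G_R$, all the other terms contribute at most $CY\tau/\ell\le CY\delta^{2/15}$.
\item In $G_R$, the term with $\partial_t\theta$ is at most $CY\tau\delta^{-1}R^{4/3}\le CY\delta^{7/15}$. The pressure term is at most $CY\delta^{1/30}$ by Proposition~\ref{tang}.
\end{itemize}
Since $\Pi$ is continuous, we obtain
\begin{equation}\label{red}
\cI(\zeta)\le CY\delta^{1/30}+\int_I\int_{G_R}\frac{\rho\,|u\cdot\zeta|\,|u|}{w}.
\end{equation}

\underline{Step 2: Proof of \eqref{Ic}.} We have $|u\cdot\zeta|\le|\zeta_3||u|+|u'|$ and $\int_\cF\rho|u|^2/w\le2Y/h(t)$. By the Cauchy--Schwarz inequality and Proposition~\ref{tang}, the integral in \eqref{red} is at most
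\[
\frac{2\tau Y|\zeta_3|}{\min_Ih}+C\big(Y\delta^{1/30}\big)^{1/2}\big(Y\tau/\delta\big)^{1/2}.
\]
The last term is at most $CY\delta^{1/60-\kappa}\le CY\delta^{2\kappa}$.

\underline{Step 3: Proof of \eqref{Ib} and \eqref{Ia}.} Let $L^2=\delta^{1-\eps}$, so that $\sqrt\delta\le L\le R/2$. Put $\Theta(t)=\int_{G_L}\rho u_3^2/s^2$. We bound $|u\cdot\zeta|$ by $|u|$ in \eqref{red}, use Proposition~\ref{tang} for $u'$, and use $s\ge L$ outside $G_L$. This gives
\begin{equation}\label{red2}
\cI(\zeta)\le CY\big(\delta^{1/30}+\tau\delta^{\eps-1}\big)+C\int_I\Theta .
\end{equation}
Since $\int_I(\cD+|\log\delta|)\le CY$, Proposition~\ref{norm} with $\beta=\gamma$ proves \eqref{Ib}.

For \eqref{Ia}, take $\eps=1/100$, so that $\tau\delta^{\eps-1}\le\delta^{2\kappa}$. We combine $\Theta\le2Y/\delta$ with Proposition~\ref{norm} for $\beta=3$:
\[
\Theta\le C(Y/\delta)^{1/4}\,\|\rho\|_{L^3(G_{2L})}^{3/4}\,(\cD+|\log\delta|)^{3/4}.
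\]
Since $\rho^3\le1+\rho^\gamma$ and $s^2\le5L^2$ in $G_{2L}$, Proposition~\ref{tang} gives
\[
\int_I\|\rho\|^3_{L^3(G_{2L})}\le C\tau L^4+CYL^2\delta^{1/30}\le CYL^2\delta^{1/30}.
\]
By H\"older's inequality in time,
\[
\int_I\Theta\le CY^{5/4}\big(L^2\delta^{1/30-1}\big)^{1/4}=CY^{5/4}\delta^{7/1200}.
\]
As $7/1200>2\kappa$, \eqref{Ia} follows from \eqref{red2}.
\end{proof}

\section{Proof of the main results}\label{S5}

\subsection{Collision at non-zero speed}
We first sum \eqref{Ia} over dyadic scales. The constants may now depend on $Y$, $\rho_\cS$ and $g_\cS$.

\begin{lemma}\label{dyadic}
Let $\gamma\ge3$ and let $K,Y$ be given. There are $\delta_1>0$ and $C$ with the following property. Suppose that the bounds \eqref{H1} hold on a time interval, and that on this interval
\[
q(t)\in\cN_0,\qquad0<h(t)\le\bar h\le\delta_1,\qquad|\dot h(t)|\ge\tfrac12\bar h^\kappa .
\]
Then the oscillations of $V$, $\omega$ and $\dot h$ on this interval are at most $C\bar h^{2\kappa}$.
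\end{lemma}

\begin{proof}
Since $\dot h$ is continuous, $h$ is monotone. We cut the interval at the times where $h=2^{-k}\bar h$, $k\ge1$. Consider one piece, and let $\delta$ be the value of $h$ at its left end. On this piece, $h$ stays in $[\delta/2,2\delta]$ and changes by at most $\delta$. Its length is therefore $\tau\le2\delta\bar h^{-\kappa}\le\delta^{1-2\kappa}$, so \eqref{H2} holds.

By \eqref{Ia}, the oscillation of $\Pi$ on the piece is at most $C(\delta^{2\kappa}+\tau)\le C\delta^{2\kappa}$, and that of $q$ is at most $C\tau$. The quantities $V$, $\omega$ and $\dot h$ are smooth functions of $(q,\Pi)$. It remains to sum a geometric series.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{energy} and Gronwall's lemma, \eqref{H1} holds on $[0,\min\{1,T_*\})$ with $K,Y$ depending only on $E$ and on the fixed parameters. Let $h_0=h(0)$, which is small if $\cN$ is small.

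Let $T\le\min\{1,T_*\}$ be the largest time such that $q\in\cN_0$ and $\dot h\le-v/2$ on $[0,T)$. As $h>0$, we have $T\le2h_0/v\le2h_0^{1-\kappa}$. Thus, for small $\cN$, we have $T<1$ and $q$ stays in a compact subset of $\cN_0$ on $[0,T)$. Lemma~\ref{dyadic} with $\bar h=h_0$ shows that $V$, $\omega$ and $\dot h$ oscillate by at most $Ch_0^{2\kappa}$ on $[0,T)$. This is less than $v/4$ for small $\cN$. By continuity, $T=T_*$.

Since the solution is maximal, $h(t)\to0$ as $t\to T_*$. Lemma~\ref{dyadic} on $[t,T_*)$, with $\bar h=h(t)$, shows that $V$ and $\omega$ converge as $t\to T_*$. All the assertions follow.
\end{proof}

\subsection{Heavy bodies}

\begin{proof}[Proof of Theorem~\ref{heavy}]
All constants in Steps 1--4 are independent of $\Lambda$.

\underline{Step 1: Energy relative to the free flight.} Put $P=m(V-\bar V)$. For a constant vector $\zeta$, the quantity $\cI(\zeta)$ is the oscillation of $P\cdot\zeta$. Using $\dot{\bar V}=g$, we rewrite \eqref{energy} as
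\[
E_\cF(t)+\int_0^t\cD+\frac m2|V-\bar V|^2+\frac12J\omega\cdot\omega\le E+W(t),
\]
where
\[
W(t)=\int_0^tg\cdot P-\bar V(t)\cdot P(t)+\int_0^t\!\!\int_\cF\rho g_\cF\cdot u .
\]
The function $Y(t)=1+E+\max_{[0,t]}W$ is continuous and non-decreasing. It bounds the energy of the fluid and the dissipation up to time $t$, and
\begin{equation}\label{close}
|V-\bar V|+|\omega|\le C(Y/\Lambda)^{1/2}.
\end{equation}
For $t'<t$ we have
\[
W(t)-W(t')=-\bar V(t')\cdot\big(P(t)-P(t')\big)+\int_{t'}^tg\cdot\big(P(\xi)-P(t)\big)\,d\xi+\int_{t'}^t\!\!\int_\cF\rho g_\cF\cdot u .
\]
Hence, on an interval $[t',t'']$ of length $\tau$,
\begin{equation}\label{incr}
Y(t'')-Y(t')\le\cI(\bar V(t'))+\tau\,\cI(g)+C\tau Y(t'').
\end{equation}

Let $T_1\le\min\{T_*,\bar T+1\}$ be the largest time such that $Y\le\Lambda^{1/2}$ on $[0,T_1)$. On this interval, the position and the velocity of the body are within $C\Lambda^{-1/4}$ of those of the free flight. In particular, $K$ in \eqref{H1} can be taken independent of $\Lambda$. Since $h(\bar q(t))<0$ just after $\bar T$, we have $T_1\le\bar T+o(1)$ as $\Lambda\to\infty$. We shall prove that $Y\le C$ on $[0,T_1)$.

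Fix $b$ with $2<b<\gamma-3$. Then fix $\eta\in(0,1/4)$ so small that
\begin{equation}\label{eta}
1-\frac{2\eta(1+\eta)}{(1-\eta)^2}-\eta^2\ge(1-\eta)^b .
\end{equation}
We next choose $t_0<\bar T$ close to $\bar T$, and finally $\Lambda$ large. On $[t_0,T_1)$ we then have
\[
q\in\cN_0,\qquad\dot h\le-(1-\eta)v,\qquad|\bar V\cdot n(q)|\le(1+\eta)v,
\]
and $h$ is as small there as we wish.

\underline{Step 2: Away from the wall.} Up to the time $\min\{t_0,T_1\}$, the gap is bounded below independently of $\Lambda$. We use \eqref{rough}, with a fixed $\ell$, in \eqref{incr}. For $\tau$ below a fixed threshold, this gives $Y(t+\tau)\le2Y(t)+C$. After finitely many steps, $Y\le C$ up to $\min\{t_0,T_1\}$. Hence $T_1>t_0$ for large $\Lambda$, and $Y(t_0)\le C$.

\underline{Step 3: A polynomial bound.} Define $t_k$ by $h(t_k)=\delta_k:=(1-\eta)^kh(t_0)$, and put $Y_k=Y(t_k)$. If only finitely many of these times occur before $T_1$, we end the last interval at $T_1$. The length of $[t_k,t_{k+1}]$ is
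\[
\tau_k\le\frac{\eta\,\delta_k}{(1-\eta)v},
\]
so \eqref{H2} holds on it. By \eqref{incr} and \eqref{Ic},
\[
Y_{k+1}-Y_k\le\Big(\frac{2\eta(1+\eta)}{(1-\eta)^2}+C\delta_k^{2\kappa}\Big)Y_{k+1}.
\]
This constant $C$ does not depend on $t_0$, so we may assume that $t_0$ was chosen with $C\delta_0^{2\kappa}\le\eta^2$. By \eqref{eta}, $Y_{k+1}\le(1-\eta)^{-b}Y_k$. Thus
\begin{equation}\label{poly}
Y_{k+1}\le C\delta_k^{-b}.
\end{equation}

\underline{Step 4: A uniform bound.} Choose $\eps\in(0,1/10]$ with $(1-\eps)(\gamma-3)>b$. By \eqref{poly},
\[
Y_{k+1}^{1/\gamma}\,\delta_k^{(1-\eps)(1-3/\gamma)}\le C\delta_k^{((1-\eps)(\gamma-3)-b)/\gamma},
\]
and the exponent on the right is positive. Hence \eqref{incr} and \eqref{Ib} give
\[
Y_{k+1}-Y_k\le C\delta_k^{\eps'}Y_{k+1}
\]
for some $\eps'>0$. There is $k_0$, independent of $\Lambda$, such that $C\delta_k^{\eps'}\le1/2$ for $k\ge k_0$. We use \eqref{poly} up to $k_0$, and the convergence of $\prod_{k\ge k_0}(1-C\delta_k^{\eps'})^{-1}$ afterwards. This proves $Y\le C$ on $[0,T_1)$.

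\underline{Step 5: Conclusion.} For large $\Lambda$, the definition of $T_1$ now forces $T_1=T_*$, so $h(T_*)=0$. For each fixed $\Lambda$, Lemma~\ref{dyadic} shows that the velocity of the body converges at $T_*$. By \eqref{close}, its position and velocity are within $C\Lambda^{-1/2}$ of the free flight. In particular $|h(\bar q(T_*))|\le C\Lambda^{-1/2}$. Since $v>0$, this gives $|T_*-\bar T|\le C\Lambda^{-1/2}$, and then $|\dot h(T_*)+v|\le C\Lambda^{-1/2}$.
\end{proof}

\subsection{Rebound and non-uniqueness}

We recall the interior compactness theory for \eqref{NS}; see \cite[Chapter~5]{Lions}, \cite{FNP} and \cite[Chapters~5--6]{F04}. Let $\gamma>3/2$, and let $(\rho_j,u_j)$ be renormalized solutions of \eqref{NS} in a fixed space-time cylinder. Assume that $\rho_j$, $\rho_j|u_j|^2$ and $u_j$ are bounded in $L^\infty L^\gamma$, $L^\infty L^1$ and $L^2H^1$ respectively. Then, on compact subsets and along a subsequence, $p(\rho_j)$ is bounded in $L^\sigma$ for some $\sigma>1$, the products $\rho_ju_j$ and $\rho_ju_j\otimes u_j$ converge weakly to $\rho u$ and $\rho u\otimes u$, and
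\begin{equation}\label{flux}
\overline{p\,T_k(\rho)}-\overline p\;\overline{T_k(\rho)}=(2\mu+\lambda)\Big(\overline{T_k(\rho)\dv u}-\overline{T_k(\rho)}\dv u\Big).
\end{equation}
Here bars denote weak limits, and $T_k$ is a smooth, bounded, non-decreasing concave function with $T_k(z)=z$ for $z\le k$.

\begin{proof}[Proof of Theorem~\ref{rebound}]
We shift time so that the impact takes place at $t=0$. Let $q_*$ be the contact, $x_*$ the contact point, $n=n(q_*)$, and let $u_\cS^-$ be the incoming velocity of the body. Let $\rho_*$ and $\mathfrak m_*$ be the limits of $\rho$ and $\rho u$ given by Lemma~\ref{terminal}.

\underline{Step 1: The outgoing velocity.} Define $\zeta_*\in\mathcal R$ by
\[
\int_{\cS(q_*)}\rho_\cS\,\zeta_*\cdot\zeta=\zeta(x_*)\cdot n\qquad\text{for all }\zeta\in\mathcal R .
\]
Then $c_*:=\zeta_*(x_*)\cdot n>0$. We set
\[
u_\cS^+=u_\cS^-+\frac{(1+e)v}{c_*}\,\zeta_* .
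\]
Thus $u_\cS^+(x_*)\cdot n=ev$, and the energy of the body changes by $-(1-e^2)v^2/(2c_*)\le0$.

\underline{Step 2: Approximate solutions.} Translate $q_*$ by $n/j$, give the body the linear and angular velocities $(V^+,\omega^+)$ of $u^+_\cS$, and restrict $(\rho_*,\mathfrak m_*)$ to the new fluid domain. For large $j$, let $(q_j,\rho_j,u_j)$ be a maximal weak solution with these data.

The bounds \eqref{H1} hold uniformly in $j$ up to time $1$, as long as the solutions exist. Also $\dot h_j(0)\to ev$ and $h_j(t)\le C(t+1/j)$. We apply Lemma~\ref{dyadic} with $\bar h=C(t+1/j)$ and argue by continuity as in the proof of Theorem~\ref{main}. We find $T>0$, independent of $j$, such that for large $j$ the solutions exist on $[0,T]$ and
\[
h_j(t)\ge\tfrac12evt,\qquad|V_j(t)-V^+|+|\omega_j(t)-\omega^+|\le C(t+1/j)^{2\kappa}.
\]
By \eqref{rough}, $(V_j,\omega_j)$ is equicontinuous on $[t',T]$ for each $t'>0$. So a subsequence satisfies $q_j\to q$ in $C^1([0,T])$. The limit starts from $q_*$ with velocity $u_\cS^+$, and $h(t)\ge evt/2$.

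\underline{Step 3: Weak limits.} On $[t',T]$, with $t'>0$, the fluid domains are uniformly smooth. Korn's inequality and the boundary terms in $\cD$ bound $u_j$ in $L^2(t',T;H^1(\cF_j(t)))$. We extend $u_j$ to $\R^3$ with the same bound. Along a diagonal subsequence, $u_j\rightharpoonup u$ in $L^2(t',T;H^1)$ for every $t'>0$, and $\rho_j\to\rho$ in $C_{weak}([0,T];L^\gamma)$.

The products $\rho_ju_j$ and $\rho_ju_j\otimes u_j$ vanish outside the fluid and are bounded in $L^\sigma((t',T)\times\R^3)$ for some $\sigma>1$. By the interior theory, they converge weakly there to $\rho u$ and $\rho u\otimes u$. Hence the continuity equation holds in the limit, with $\rho(0)=\rho_*$.

For $\phi\in C_c^\infty(\cF(q_*))$ and small $t$, the energy bounds and \eqref{mom} give $|\int(\rho_ju_j(t)-\mathfrak m_*)\cdot\phi|\le C_\phi t^{1/2}$ for large $j$. So $\rho u(t)\rightharpoonup\mathfrak m_*$ as $t\downarrow0$.

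To control the pressure near the boundary, we use a test function built from the distance $d_j$ to $\partial\cF_j(t)$, in the spirit of \cite{Kuk}. Let
\[
\phi=\chi(d_j)\min\{d_j/\eps,1\}\nabla d_j\quad\text{in }\cF_j(t),\qquad\phi_\cS=0,
\]
where $\chi$ is a cut-off, depending on $t'$, which equals $1$ near $0$ and is supported where $d_j$ is smooth. Then
\[
\nabla\phi=\eps^{-1}\mathbf 1_{\{d_j<\eps\}}\nabla d_j\otimes\nabla d_j+O(1),\qquad|\partial_t\phi|\le C\big(1+\eps^{-1}\mathbf 1_{\{d_j<\eps\}}\big).
\]
The singular part of the convective term is non-negative. Thus \eqref{mom}, \eqref{small} and \eqref{visc} give
\[
\int_{t'}^T\!\!\int_{\cF_j\cap\{d_j<\eps\}}p(\rho_j)\le C\eps+C\int_{t'}^T\!\!\int_{\cF_j\cap\{d_j<\eps\}}\big(|\bT(u_j)|+\rho_j|u_j|\big)\le C\eps^{1/3}.
\]
Together with the interior bound, this shows that $p(\rho_j)$ is equi-integrable in $(t',T)\times\Omega$.

\underline{Step 4: Strong convergence of the density.} The left-hand side of \eqref{flux} is non-negative, because $p$ and $T_k$ are non-decreasing. Since $\gamma>2$, $\rho_j-T_k(\rho_j)\to0$ in $L^2$ as $k\to\infty$, uniformly in $j$. Hence
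\[
\overline{\rho\dv u}\ge\rho\dv u .
\]
By \cite{DL}, the identity $\frac d{dt}\int\rho\log\rho=-\int\rho\dv u$ holds for each $(\rho_j,u_j)$ on $[0,T]$, and for the limit on $(0,T]$. As $3\lambda+2\mu>0$, $\dv u_j$ is bounded in $L^2$ of the fluid region up to $t=0$. So the functions $t\mapsto\int\rho_j\log\rho_j$ are uniformly $\frac12$-H\"older continuous on $[0,T]$, and we may assume that they converge. The defect
\[
\Delta(t)=\lim_j\int\rho_j\log\rho_j(t)-\int\rho\log\rho(t)\ge0
\]
is then non-increasing on $(0,T]$. Moreover,
\[
\lim_j\int\rho_j\log\rho_j(t)\le\int\rho_*\log\rho_*+Ct^{1/2},\qquad\liminf_{t\downarrow0}\int\rho\log\rho(t)\ge\int\rho_*\log\rho_* ,
\]
the second inequality by convexity. Therefore $\Delta=0$. It follows that $\rho_j\to\rho$ in $L^1$, and $p(\rho_j)\to p(\rho)$ in $L^1((t',T)\times\Omega)$.

\underline{Step 5: The momentum equation and the energy inequality.} We regard configurations as isometries of $\R^3$. On $[t',T]$ put
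\[
\Phi_j(t,x)=x+\chi_0\big(q(t)^{-1}x\big)\big(q_j(t)q(t)^{-1}x-x\big),
\]
where the smooth function $\chi_0$ equals $1$ near $\overline{\cS_0}$ and is supported in a sufficiently small neighbourhood of it. For large $j$, $\Phi_j(t,\cdot)$ is a diffeomorphism from $\cF(t)$ onto $\cF_j(t)$. It is rigid near the body, equals the identity near the wall, and tends to the identity in $C^1([t',T];C^2)$.

Given a test pair $(\phi,\phi_\cS)$ for $q$, let $\phi_j=(\nabla\Phi_j\,\phi)\circ\Phi_j^{-1}$, and let $\phi_{\cS,j}$ be the push-forward of $\phi_\cS$ by $q_jq^{-1}$. This is a test pair for $q_j$. The pairs are uniformly Lipschitz and converge uniformly, and their derivatives converge in measure. We can therefore pass to the limit in the volume integrals of \eqref{mom}.

Since $u_j\circ\Phi_j\rightharpoonup u$ in $L^2(t',T;H^1)$, the conditions on the normal velocity and the friction terms also pass to the limit. The work of the forces converges, and weak lower semicontinuity gives \eqref{energy} on $(0,T)$, with initial energy that of $(\rho_*,\mathfrak m_*,u_\cS^+)$.

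\underline{Step 6: Gluing.} We join this solution to the incoming one. The continuity equation holds across $t=0$, because $\rho$ is weakly continuous. The energy inequality holds from the original initial time, by Lemma~\ref{terminal} and Step~1.

For any test pair, all the integrands on the right-hand side of \eqref{mom} are integrable up to $t=0$ from both sides, by the energy bounds. The fluid momentum has the weak limit $\mathfrak m_*$ from both sides. So the bracket in \eqref{mom} jumps at $t=0$ by
\[
\int_{\cS(q_*)}\rho_\cS(u_\cS^+-u_\cS^-)\cdot\phi_\cS(0)=\frac{(1+e)v}{c_*}\,\phi_\cS(0,x_*)\cdot n .
\]
The point $x_*$ lies on both boundaries, and both normals there are parallel to $n$. The two conditions on a test pair give $\phi_\cS(0,x_*)\cdot n=\phi(0,x_*)\cdot n=0$. The jump vanishes, and \eqref{mom} holds on the whole interval.
\end{proof}

\subsection{Small adiabatic exponents}

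\begin{proof}[Proof of Proposition~\ref{cushion}]
Since $1-1/\gamma<1/2$, we can choose $\eps\in(0,1/4)$ such that
\[
\tfrac12+\eps+(1+\eps)(1-1/\gamma)\le1-2\eps .
\]
Let $b=h_0^{1/2+\eps}$. The set $\cF(0)\cap B_b(x_*)$ has volume comparable to $b^2h_0$. We let the fluid start at rest, with constant density in this set and zero density elsewhere, normalized by $E_\cF(0)=1$. Its mass $M$ is comparable to $(b^2h_0)^{1-1/\gamma}$, so
\[
b\sqrt M\ge ch_0^{1-2\eps}.
\]
The energy of any weak solution is bounded up to time $1$, uniformly in $h_0$.

Let $\varphi\in[0,1]$ equal $1$ in $B_b(x_*)$ and vanish outside $B_{2b}(x_*)$, with $|\nabla\varphi|\le C/b$. By the continuity equation, $y(t)=\int\rho\varphi^2$ satisfies $|\dot y|\le Cb^{-1}\sqrt y$. Hence, for small $h_0$ and $t\le h_0^{1-\eps}$,
\[
\sqrt{y(t)}\ge\sqrt M-Ct/b\ge\tfrac12\sqrt M .
\]

Suppose that the body reaches the wall at a time $T_*\le h_0^{1-\eps}$. It has then moved by at most $Ch_0^{1-\eps}\le b$, so the contact point is within $Cb$ of $x_*$. The gap is quadratic around that point. Thus $|\cF(t)\cap B_{2b}(x_*)|\le Cb^4$ for $t$ close to $T_*$. By H\"older's inequality, for such $t$,
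\[
\int\rho^\gamma\ge cM^\gamma b^{4(1-\gamma)}\ge c\,(h_0/b^2)^{\gamma-1}=c\,h_0^{-2\eps(\gamma-1)} .
\]
For small $h_0$ this contradicts the energy bound.
\end{proof}

\end{document}
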